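\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
\textbf{The sharp coefficient inequality for Steiner symmetrization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} Let $a_1z+a_0+a_{-1}/z+\dots$ and
$a_1^*z+a_0^*+a_{-1}^*/z+\dots$ map $|z|>1$ conformally onto the exteriors of
a continuum, other than a vertical segment, and of its Steiner symmetrization
in the real axis. We prove that
$$
|a_1^*|^2-\Re a_1^*a_{-1}^*\leqslant |a_1|^2-\Re a_1a_{-1}
-\frac{(\Im a_1a_{-1})^2}{|a_1|^2+\Re a_1a_{-1}} .
$$
Without the last term this is a theorem of Dubinin. The new bound is attained
for all possible values of $a_1,a_0,a_{-1}$, and we find all the extremal
continua. We extend the inequality to multiply connected domains and to
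arbitrary compact sets in $\R^n$, and we answer Dubinin's question on sharp
covering estimates in the class $\Sigma$ for a fixed $a_{-1}$.

\textbf{Keywords:} Steiner symmetrization, univalent function, half-plane
capacity, polarization, convex envelope, covering theorem.

\begin{center}\textbf{\S\,1. Introduction and statement of results}\end{center}

We write $w=x+iy$. Let $l(x)$ be the vertical line with abscissa $x$ and let
$\mu$ be linear measure. The \textit{Steiner symmetrization} of a compact set
$E\subset\C$ is
$$
E^*=\{x+iy:\ E\cap l(x)\ne\varnothing,\ 2|y|\leqslant\mu(E\cap l(x))\}.
$$
The \textit{exterior} of $E$ is the unbounded component of its complement. If
$E$ is a non-degenerate continuum, then so is $E^*$, and there are conformal
maps
$$
f(z)=a_1z+a_0+\frac{a_{-1}}z+\dots,\qquad
f^*(z)=a_1^*z+a_0^*+\frac{a_{-1}^*}z+\dots
$$
of $D=\{|z|>1\}$ onto the exteriors of $E$ and $E^*$. The numbers $|a_1|$,
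$a_0$ and $a_1a_{-1}$ depend only on $E$. By the area theorem,
$|a_{-1}|\leqslant|a_1|$, with equality only for segments. Put
$$
H(E)=|a_1|^2-\Re a_1a_{-1},\qquad H^*=H(E^*)=|a_1^*|^2-\Re a_1^*a_{-1}^* .
$$
The number $H^*$ is the half-plane capacity of the upper half of $E^*$.
P\'olya and Szeg\H{o} [1] proved that
$$
|a_1^*|\leqslant|a_1|,\eqno(1)
$$
and Dubinin ([2], Theorem 1) proved that
$$
H^*\leqslant|a_1|^2-\Re a_1a_{-1}.\eqno(2)
$$
Earlier symmetrization theorems for the related virtual mass concern bodies
that already have an axis of symmetry; see Garabedian and Spencer [3] and
Payne and Weinstein [4]. The later papers [5] and [6] treat the half-plane
capacity and its analogue in the disc under other transformations. We know of
no earlier improvement of (2).

The inequality (2) takes no account of $\Im a_1a_{-1}$, and it turns out to be
sharp only when this number is zero. Our main result is the sharp form.

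\medskip\textbf{Theorem 1.} \textit{For every non-degenerate continuum $E$,}
$$
\Bigl|a_1a_{-1}+\frac{H^*}2\Bigr|\leqslant|a_1|^2-\frac{H^*}2.\eqno(3)
$$
\textit{If $E$ is not a vertical segment, this is equivalent to}
$$
H^*\leqslant|a_1|^2-\Re a_1a_{-1}
-\frac{(\Im a_1a_{-1})^2}{|a_1|^2+\Re a_1a_{-1}}.\eqno(4)
$$
\textit{Equality holds in $(3)$ if and only if, after a translation of $E$,
one of the following holds:}

(a) $E=E^*$;

(b) \textit{$E$ is a segment;}

(c) \textit{for some $h>0$ and $0<|\theta|<\pi/2$,}
$$
[-ih,ih]\subset E\subset[-ih,ih]\cup\{\pm h\sinh(t+i\theta):t\geqslant0\}.
$$

In case (c) the set is a vertical segment with two attached arcs, possibly
degenerate, of a hyperbola whose foci are the ends of the segment. Replacing
the modulus in (3) by the real part gives (2). The next theorem shows that the
coefficients $a_1,a_0,a_{-1}$ impose no further restriction on
$H^*\geqslant0$.

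\medskip\textbf{Theorem 2.} \textit{Let $a_1,a_0,a_{-1}$ be complex numbers
with $|a_{-1}|<|a_1|$. As $E$ ranges over the continua with these
coefficients, $H^*$ takes every value from $0$ to the right-hand side of
$(4)$, both ends included.}

\medskip We deduce (3) from an inequality which needs no connectedness and
holds in every dimension. Write the points of $\R^n$, $n\geqslant2$, as
$(x,y)$ with $x\in\R^{n-1}$, $y\in\R$, and define $l(x)$ and $E^*$ as before.
For a compact set $E$ and $\xi\in\R^n$ let
$$
P(E,\xi)=\inf\int_{\R^n}|\nabla u|^2,
$$
where $u$ ranges over the compactly supported Lipschitz functions for which
$u-\xi\cdot(x,y)$ is constant in a neighbourhood of $E$. This is the
polarization of the conductor $E$ in the field $\xi$, with the volume term
included (cf.\ [7]). If $E$ is the union of disjoint compact sets
$E_1,\dots,E_s$, put
$$
E^{\#}=\Bigl\{(x,y):\ E\cap l(x)\neq\varnothing,\
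(2|y|)^3\leqslant\sum_{k=1}^s\mu(E_k\cap l(x))^3\Bigr\}.
$$
This set is compact. It equals $E^*$ if no line $l(x)$ meets two of the $E_k$,
and in particular if $s=1$.

\medskip\textbf{Theorem 3.} \textit{Let $u$ be a compactly supported Lipschitz
function on $\R^n$. Suppose that each $E_k$ has a neighbourhood in which $u-y$
is a function of $x$ alone. Then}
$$
\int_{\R^n}|\nabla u|^2\geqslant P(E^{\#},e_n),\qquad e_n=(0,\dots,0,1).
$$
\textit{In particular, for every compact set $E\subset\R^n$ and every
$\xi\in\R^n$,}
$$
P(E,\xi)\geqslant\xi_n^2\,P(E^*,e_n).\eqno(5)
$$

The inequality (2) is the case of (5) in which $n=2$, $E$ is connected and
$\xi=e_2$. For $s>1$ one cannot replace $E^\#$ by $E^*$, as is shown by two
equal distant segments of one vertical line in the plane. We do not study the
cases of equality in Theorem 3.

It is observed in [2] that $|a_0|$ and $|a_0^*|$ cannot be compared. The
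horizontal displacement of $a_0$ does, however, admit a sharp bound. It
follows quickly from (1) and the construction used for Theorem 2.

\medskip\textbf{Theorem 4.} \textit{For every non-degenerate continuum,
$|\Re a_0-a_0^*|\leqslant2(|a_1|-|a_1^*|)$. The constant $2$ is best
possible.}

\medskip We give two applications. As usual, $\Sigma$ is the class of
univalent functions $z+a_0+a_{-1}/z+\dots$ in $D$.

\medskip\textbf{Corollary 1.} \textit{Let $f\in\Sigma$. Suppose that
$\C\setminus f(D)$ contains the disc $|w-w_0|\leqslant\rho$, where
$\rho\geqslant0$, and meets the line $w_0+e^{i\varphi}\R$ in a set of measure
$m>0$. Then}
$$
\Bigl|e^{-2i\varphi}a_{-1}-\frac\kappa2\Bigr|\leqslant1-\frac\kappa2,
\qquad\kappa=\frac{m^4+16\rho^4}{8m^2}.\eqno(6)
$$
\textit{In particular, if $|a_{-1}|<1$, then}
$$
m^2\leqslant\frac{8(1-|a_{-1}|^2)}{1-\Re e^{-2i\varphi}a_{-1}},\eqno(7)
$$
\textit{and this bound is attained for every such $a_{-1}$ and every
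$\varphi$.}

\medskip Corollary 1 of [2] places $a_{-1}$ in a half-plane containing the
disc (6). Sharp estimates of $m$ for a fixed $|a_{-1}|\ne1$ are asked for in
[2], \S\,1, in connection with two special directions $\varphi$. The
inequality (7) gives them for all directions. In the two special directions it
shows that the bounds $\sqrt{8(1\pm|a_{-1}|)}$ of [2] are attained.

Now let $E$ be a union of finitely many disjoint non-degenerate continua $E_k$
in $\C$. Let $\Delta(E)$ be the set of coefficients $c$ of all functions
$w+c/w+\dots$ univalent in the exterior of $E$. We recall some classical facts
([8], Ch.~V, \S\,2). For each real $\theta$ exactly one of these functions,
$$
g_\theta(w)=w+\frac{c_\theta}w+\dots,
$$
has an image bounded by slits parallel to $e^{i\theta}$. The set $\Delta(E)$
is a closed disc, and $\Re e^{-2i\theta}c$ attains its maximum on it at
$c_\theta$. The diameter of $\Delta(E)$ is Schiffer's \textit{span}. If $E$ is
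connected and $a_1>0$, then $g_\theta(f(z))=a_0+a_1(z+e^{2i\theta}/z)$. So the
slit has centre $a_0$ and length $4|a_1|$, and
$$
c_\theta=|a_1|^2e^{2i\theta}-a_1a_{-1}.\eqno(8)
$$
We may therefore extend the definition of $H$ by $H(E)=\Re c_0$.

\medskip\textbf{Corollary 2.} \textit{The disc $\Delta(E)$ contains the disc
with diameter $[0,H(E^{\#})]$. The two discs coincide if $E$ consists of
vertical segments centred on the real axis. Hence, among the systems of slits
of given lengths, one on each of several given vertical lines, the span is
least when the centres lie on a horizontal line.}

\medskip The proofs rest on a rearrangement of functions of one variable,
which is constructed in \S\,2. The theorems and corollaries are proved in
\S\,3.

\begin{center}\textbf{\S\,2. Rearrangement by convex envelopes}\end{center}

The usual rearrangements represent a function as an integral of indicator
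functions. We use saw-tooth functions instead. Their teeth are the shock
intervals in Hopf's convex envelope solution of the Burgers equation [9], or
the clusters of a system of sticky particles [10]. The use of cubes is
suggested by the device of Payne and Weinstein [4], who divide a stream
function by $y$ to obtain a potential in two more dimensions. No results of
these papers are needed below.

In this section functions are real, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2(\R)$. Let $u\in W^{2,2}(\R)$. Then
$u\in C^1$, and $u,u'\to0$ at infinity. Let $U$ be a primitive of $u$ and put
$\Lambda=\max u'$. For $\lambda>0$ let $\Psi_\lambda$ be the greatest convex
minorant of
$$
\Phi_\lambda(y)=\lambda y^2/2-U(y),
$$
and put
$$
\Gamma_\lambda=\Phi_\lambda-\Psi_\lambda,\qquad
O_\lambda=\{y:\Gamma_\lambda(y)>0\}.
$$
A point lies outside $O_\lambda$ exactly when the tangent to $\Phi_\lambda$
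there is a supporting line of the whole graph. This property persists when a
convex function is added, so the open sets $O_\lambda$ decrease as $\lambda$
increases. Also, $\Phi_\lambda''=\lambda-u'\geqslant0$ outside $O_\lambda$.

Since $\Phi_\lambda$ grows quadratically, every component $I=(\alpha,\beta)$
of $O_\lambda$ is bounded. On $I$ the function $\Psi_\lambda$ is affine and is
tangent to $\Phi_\lambda$ at both ends. Integration by parts gives
$$
\int_I(\lambda-u')\gamma\,dy=0\quad\text{for every affine function }\gamma.
\eqno(9)
$$
Every component meets the bounded set $\{u'>\lambda\}$. Thus $O_\lambda$ is
bounded, and it is non-empty exactly when $\lambda<\Lambda$.

Let $b_I$ be the centre of $I$ and $r_I$ half its length. Summing over the
components of $O_\lambda$, we put
$$
N_\lambda(y)=\sum_I(y-b_I)\mathbf 1_I(y),\qquad
R(\lambda)=\Bigl(\sum_Ir_I^3\Bigr)^{1/3}.
$$
The function $R$ is non-increasing. We define
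$$
Tu(y)=\int_0^\infty y\,\mathbf 1_{\{|y|<R(\lambda)\}}\,d\lambda
=y\,\omega(|y|),\qquad \omega(y)=\mu\{\lambda>0:R(\lambda)>y\}.
$$
Thus $Tu$ is odd and $Tu(y)/y$ is non-increasing for $y>0$.

\medskip\textbf{Lemma 1.} \textit{For $u,\tilde u\in W^{2,2}(\R)$ we have
$\|Tu\|=\|u\|$ and $\|Tu-T\tilde u\|\leqslant\|u-\tilde u\|$.}

\medskip\textit{Proof.} Tildes will mark the objects built from $\tilde u$.
The function $y-\tilde N_\nu(y)$ is non-decreasing. Hence, for each component
$I$ of $O_\lambda$,
$$
\int_I\tilde N_\nu(y)(y-b_I)\,dy\leqslant\int_Iy(y-b_I)\,dy=\frac23r_I^3,
$$
with equality if $I\subset\tilde O_\nu$. We sum over $I$, and then interchange
the two functions. This gives
$$
\langle N_\lambda,\tilde N_\nu\rangle\leqslant
\frac23\min\{R(\lambda),\tilde R(\nu)\}^3,
\quad\text{with equality if }\tilde u=u.\eqno(10)
$$
In particular, $\|N_\lambda-N_\nu\|^2=\frac23|R(\lambda)^3-R(\nu)^3|$, so
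$\nu\mapsto N_\nu$ is an integrable $L^2$-valued function on
$[\lambda,\infty)$ for each $\lambda>0$. We claim that
$$
u=\lim_{\lambda\to0}\int_\lambda^\infty N_\nu\,d\nu\quad\text{in }L^2(\R).
\eqno(11)
$$

Let $U_{\alpha\beta}$ be an affine function agreeing with $U$ at $\alpha$ and
$\beta$. The convex minorant is the lower envelope of the chords, so
$$
\Gamma_\lambda(y)=\max_{\alpha\leqslant y\leqslant\beta}
\Bigl\{U_{\alpha\beta}(y)-U(y)-\frac\lambda2(y-\alpha)(\beta-y)\Bigr\}.
$$
The maximum is attained at the component $(\alpha,\beta)$ of $O_\lambda$
containing $y$, or at $\alpha=\beta=y$ if there is none. Let $\Pi_\lambda(y)$
be the corresponding value of $(y-\alpha)(\beta-y)/2$. Then
$\Gamma_\lambda(y)$ is convex in $\lambda$, has the subgradient
$-\Pi_\lambda(y)$, and vanishes for $\lambda\geqslant\Lambda$. Hence
$\Gamma_\lambda=\int_\lambda^\infty\Pi_\nu\,d\nu$. Since $\Pi_\nu'=-N_\nu$,
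$$
v_\lambda:=u-\int_\lambda^\infty N_\nu\,d\nu=u+\Gamma_\lambda'
=\lambda y-\Psi_\lambda'.
$$
Thus $v_\lambda'\leqslant\lambda$ as a distribution, and $v_\lambda'=\lambda$
in $O_\lambda$. Integrating by parts in each component, we get
$$
\langle u-v_\lambda,v_\lambda\rangle=-\int_{O_\lambda}\Gamma_\lambda'v_\lambda
\,dy=\lambda\int\Gamma_\lambda\,dy\geqslant0 .
$$
So $\|v_\lambda\|^2\leqslant\langle u,v_\lambda\rangle$, and the $v_\lambda$
are bounded in $L^2$. Any weak limit point as $\lambda\to0$ is a
non-increasing function in $L^2(\R)$, and hence is zero. The last inequality
now gives $\|v_\lambda\|\to0$, which is (11).

By (10), (11) and Tonelli's theorem,
$$
\langle u,\tilde u\rangle\leqslant\frac23\int_0^\infty\!\!\int_0^\infty
\min\{R(\lambda),\tilde R(\nu)\}^3\,d\lambda\,d\nu
=\langle Tu,T\tilde u\rangle,
$$
with equality if $\tilde u=u$. Both assertions follow.

\medskip\textbf{Lemma 2.} \textit{If $u\in W^{2,2}(\R)$, then
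$Tu\in W^{1,2}(\R)$ and $\|(Tu)'\|\leqslant\|u'\|$. If equality holds and $Tu$
is real-analytic, then $u(y)=Tu(y-b)$ for some $b\in\R$.}

\medskip\textit{Proof.} We may assume that $u\not\equiv0$, so that
$\Lambda>0$. For a component $I=(\alpha,\beta)$ of $O_\lambda$ put
$p_I=\lambda-u'(\alpha)\geqslant0$ and $q_I=\lambda-u'(\beta)\geqslant0$. By
(9), $\int_Iu'\,dy=2\lambda r_I$. Integration by parts and (11) therefore give
$$
Q(\lambda):=-\langle u'',N_\lambda\rangle=\sum_Ir_I(p_I+q_I),\qquad
\|u'\|^2=\int_0^\Lambda Q(\lambda)\,d\lambda.\eqno(12)
$$

Fix $\lambda\in(0,\Lambda)$ at which $R$ is differentiable, and a component
$I=(\alpha,\beta)$ of $O_\lambda$, with $r=r_I$. Let
$I_\varepsilon=(\alpha_\varepsilon,\beta_\varepsilon)$ be the component of
$O_{\lambda-\varepsilon}$ containing $I$, and let $2r_\varepsilon$ be its
length. Group the components of $O_\lambda$ according to the components of
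$O_{\lambda-\varepsilon}$ that contain them. This writes
$R(\lambda-\varepsilon)^3-R(\lambda)^3$ as a sum of non-negative terms, and
the term belonging to $I_\varepsilon$ is at least
$$
r_\varepsilon^3-r^3-(r_\varepsilon-r)^3\geqslant3r^2(r_\varepsilon-r).\eqno(13)
$$
Hence $r_\varepsilon-r=O(\varepsilon)$ as $\varepsilon\downarrow0$.
Subtracting the identities (9) for $I_\varepsilon$ and $I$, we obtain
$$
\int_{I_\varepsilon\setminus I}(\lambda-u')\gamma\,dy
=\varepsilon\int_{I_\varepsilon}\gamma\,dy .
$$
The choices $\gamma=(\beta-y)/(2r)$ and $\gamma=(y-\alpha)/(2r)$ give
$$
p_I(\alpha-\alpha_\varepsilon)=\varepsilon r+o(\varepsilon),\qquad
q_I(\beta_\varepsilon-\beta)=\varepsilon r+o(\varepsilon).\eqno(14)
$$
In particular, $p_I,q_I>0$. For any finite family of components $I$, the
intervals $I_\varepsilon$ are distinct when $\varepsilon$ is small. So (13)
and (14) imply that
$$
-2R^2R'\geqslant\sum_Ir_I^3\Bigl(\frac1{p_I}+\frac1{q_I}\Bigr).
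$$
We apply the Cauchy--Schwarz inequality and $(p+q)(1/p+1/q)\geqslant4$ to get
$$
Q\cdot(-2R^2R')\geqslant4\Bigl(\sum_Ir_I^2\Bigr)^2\geqslant4R^4 .
$$
Thus, almost everywhere in $(0,\Lambda)$, we have $R'<0$ and
$$
Q\geqslant Q_0:=\frac2{(1/R)'}.\eqno(15)
$$
Equality here requires that $O_\lambda$ be a single interval $I$ with
$p_I=q_I$.

Let $0<y_1<y_2$ and $J=\{\lambda:y_1<R(\lambda)\leqslant y_2\}$. This is an
interval of length $\omega(y_1)-\omega(y_2)$. As $1/R$ is monotone,
$\int_J(1/R)'\,d\lambda\leqslant1/y_1-1/y_2$. The Cauchy--Schwarz inequality
gives
$$
(\omega(y_1)-\omega(y_2))^2\leqslant\frac{y_2-y_1}{2y_1y_2}\int_JQ_0\,d\lambda .
$$
Consequently,
\begin{align*}
\frac{(Tu(y_2)-Tu(y_1))^2}{y_2-y_1}
&=\frac{y_1y_2(\omega(y_1)-\omega(y_2))^2}{y_2-y_1}
+y_2\omega(y_2)^2-y_1\omega(y_1)^2\\
&\leqslant\frac12\int_JQ_0\,d\lambda+y_2\omega(y_2)^2-y_1\omega(y_1)^2 .
\end{align*}
The resulting inequality is obvious for $y_1=0$. Moreover,
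$y\omega(y)^2\to0$ as $y\to\infty$, because
$y^3\omega(y)^2/3\leqslant\|Tu\|^2$. We sum over a partition
$0=y_0<y_1<\dots<y_k$, with one further point tending to infinity, and find
that
$$
\sum_{j=1}^k\frac{(Tu(y_j)-Tu(y_{j-1}))^2}{y_j-y_{j-1}}
\leqslant\frac12\int_0^\Lambda Q_0\,d\lambda .
$$
By F.~Riesz's criterion ([11], \S\,36), a function for which all such sums are
at most $C$ is the integral of a function whose squared $L^2$-norm is at most
$C$. Since $Tu$ is odd, (12) and (15) yield
$$
\|(Tu)'\|^2\leqslant\int_0^\Lambda Q_0\,d\lambda
\leqslant\int_0^\Lambda Q\,d\lambda=\|u'\|^2 .
$$

Suppose that equality holds. Then for almost all $\lambda\in(0,\Lambda)$ the
set $O_\lambda$ is a single interval $I$, with centre $b(\lambda)$, say, and
$p_I=q_I$. These intervals are nested, so
$|b(\lambda)-b(\nu)|\leqslant|R(\lambda)-R(\nu)|$. If $Tu$ is analytic, then
$\omega$ is analytic on $(0,\infty)$ and decreases strictly from $\Lambda$ to
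$0$. Its inverse is $R$. So $R$ is monotone, continuous, and smooth outside a
locally finite subset of $(0,\Lambda)$, and hence is locally absolutely
continuous. Therefore $b$ extends to a locally absolutely continuous function
on $(0,\Lambda)$. By (14), $b'=0$ almost everywhere, so $b$ is constant. Now
(11) reads $u(y)=Tu(y-b)$. The lemma is proved.

\medskip By Lemma 1, $T$ extends to a non-expansive map of $L^2(\R)$ into
itself. Its values are still odd functions with $Tu(y)/y$ non-increasing for
$y>0$. By approximation and weak lower semicontinuity,
$\|(Tu)'\|\leqslant\|u'\|$ for all $u\in W^{1,2}(\R)$.

\medskip\textbf{Lemma 3.} \textit{Let $u$ be a compactly supported Lipschitz
function with $u'\leqslant1$ almost everywhere. If $u'=1$ on disjoint open
intervals of lengths $2h_1,\dots,2h_s$, then $Tu(y)=y$ for
$|y|^3\leqslant\sum h_k^3$.}

\medskip\textit{Proof.} Let $u_\delta$ be the convolution of $u$ with a
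non-negative mollifier supported in $[-\delta,\delta]$. For this function
$R(\lambda)=0$ when $\lambda\geqslant1$. When $\lambda<1$, the set $O_\lambda$
contains $\{u_\delta'=1\}$, so $R(\lambda)^3\geqslant\sum(h_k-\delta)_+^3$.
Hence $Tu_\delta(y)=y$ for $|y|^3<\sum(h_k-\delta)_+^3$. It remains to let
$\delta\to0$.

\begin{center}\textbf{\S\,3. Proofs}\end{center}

\textit{Proof of Theorem} 3. Take $L$ so large that, for every $x$, the
function $\phi(y)=y-u(x,y)$ maps $[-L,L]$ onto itself and equals $y$ for
$|y|\geqslant L$. Let $\phi^\uparrow$ be its non-decreasing rearrangement on
$[-L,L]$. We use the following classical facts ([12], Ch.~II): the
non-decreasing rearrangement is non-expansive in $L^2$, preserves the
Lipschitz property, and does not increase $\int\phi'^2\,dy$. Put
$Mu(x,y)=y-\phi^\uparrow(y)$ for $|y|\leqslant L$ and $Mu(x,y)=0$ otherwise.
Both $\phi$ and $\phi^\uparrow$ fix $\pm L$, so
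$$
\int(\partial_yMu)^2dy=\int_{-L}^L(\phi^\uparrow)'^{\,2}dy-2L
\leqslant\int_{-L}^L\phi'^{\,2}dy-2L=\int(\partial_yu)^2dy .
$$
Define $Su(x,\cdot)=T(Mu(x,\cdot))$. By \S\,2, for all $x$ and $x'$,
$$
\begin{aligned}
\|Su(x,\cdot)-Su(x',\cdot)\|&\leqslant\|u(x,\cdot)-u(x',\cdot)\|,\\
\|\partial_ySu(x,\cdot)\|&\leqslant\|\partial_yu(x,\cdot)\| .
\end{aligned}\eqno(16)
$$
Also $Su(x,\cdot)=0$ for large $|x|$. Taking difference quotients in $x$, we
see that $Su\in W^{1,2}(\R^n)$, and that the $L^2(\R^n)$-norm of each partial
derivative of $Su$ is at most that of the same derivative of $u$.

Choose $\delta>0$ such that the sets
$V_k=E_k+\{|x|<\delta,\ |y|<\delta\}$ are disjoint and $y-u$ depends only on
$x$ in each of them. For each $x$, the function $\phi^\uparrow$ is then
constant on disjoint intervals of lengths $\mu(V_k\cap l(x))$. By Lemma 3,
$$
Su(x,y)=y\quad\text{whenever}\quad(2|y|)^3\leqslant\sum_k\mu(V_k\cap l(x))^3 .
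$$
If $l(x_0)$ meets $E_k$ and $|x-x_0|<\delta$, then
$\mu(V_k\cap l(x))\geqslant\mu(E_k\cap l(x_0))+2\delta$. Hence $Su=y$ in a
neighbourhood of $E^\#$. Radial mollification and a cut-off approximate $Su$
in $W^{1,2}$ by smooth compactly supported functions equal to $y$ near
$E^\#$. Therefore
$$
P(E^\#,e_n)\leqslant\int|\nabla Su|^2\leqslant\int|\nabla u|^2 .
$$
The inequality (5) is trivial for $\xi_n=0$. Otherwise we apply what has been
proved, with $s=1$, to $u/\xi_n$, where $u$ is admissible for $P(E,\xi)$. The
theorem is proved.

\medskip To pass to the coefficients we need a form of the Dirichlet
principle. Let $E\subset\C$ be a union of finitely many disjoint
non-degenerate continua $E_k$, with exterior $G$. The function
$\phi=\Im e^{-i\theta}g_\theta$ extends continuously to $\C$ so as to be
constant on each component of $\C\setminus G$. Put
$u_\theta=\Im(e^{-i\theta}w)-\phi$. This function is harmonic in
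$G\cup\{\infty\}$ and vanishes at infinity. Let $\mathcal A_\theta(E)$ be the
class of compactly supported Lipschitz functions $u$ such that
$u-\Im e^{-i\theta}w$ is constant near each $E_k$. Fix $\chi\in C_c^\infty$,
$0\leqslant\chi\leqslant1$, equal to $1$ on an open disc centred at $0$ and
containing $E$.

\medskip\textbf{Lemma 4.} \textit{For $u\in\mathcal A_\theta(E)$,}
$$
\int|\nabla u|^2=2\pi\Re e^{-2i\theta}c_\theta+\int|\nabla(u-u_\theta)|^2 .
\eqno(17)
$$
\textit{There are $u^j\in\mathcal A_\theta(E)$ such that
$\nabla u^j\to\nabla u_\theta$ in $L^2(\C)$ and $u^j=\chi(w/j)u_\theta$
outside a fixed disc.}

\medskip\textit{Proof.} After a rotation, $\theta=0$. Let $\tau_j(0)=0$, and
let $\tau_j'$ be $0$ within distance $1/j$ of the finite set $\phi(E)$ and $1$
elsewhere. The functions $\tau_j\circ\phi$ are locally Lipschitz, are locally
constant near $\C\setminus G$, and tend to $\phi$ uniformly. Since $|g_0'|^2$
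is integrable over bounded parts of $G$, their gradients tend to
$\mathbf 1_G\nabla\phi$ in $L^2_{\rm loc}$. This is therefore the weak
gradient of $\phi$. As $u_0=O(|w|^{-1})$ and $\nabla u_0=O(|w|^{-2})$, we can
take
$$
u^j=\chi(w/j)\,[u_0+\chi(w)(\phi-\tau_j\circ\phi)].
$$

If $u\in\mathcal A_0(E)$, then $y-u$ is locally constant near $\partial G$.
The flux of $\phi$ through every closed curve in $G$ is zero, because $g_0$ is
single-valued. For large $r$, Green's formula gives
\begin{align*}
\int\nabla u\cdot\nabla u_0
&=\int_{|w|<r}\bigl(\nabla(y-u)\cdot\nabla\phi-\nabla y\cdot\nabla\phi\bigr)\\
&=\int_{|w|=r}(y\,\partial_r\phi-\phi\,\partial_ry)\,|dw|=2\pi\Re c_0 .
\end{align*}
Taking $u=u^j$ and letting $j\to\infty$, we get
$\int|\nabla u_0|^2=2\pi\Re c_0$. These two identities imply (17).

\medskip We also need a simple operation on continua. Let $g_\theta$ map the
exterior of a continuum $K$ onto the complement of a slit $\sigma$. We allow
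$K$ to be a point, with $g_\theta(w)=w$ and $a_1=a_{-1}=0$. If
$\sigma'\supset\sigma$ is a segment parallel to $e^{i\theta}$, we call the
continuum
$$
K'=\C\setminus g_\theta^{-1}(\C\setminus\sigma')
$$
a \textit{$\theta$-prolongation} of $K$. It has the same function $g_\theta$
as $K$. By (8), passing from $K$ to $K'$ has the effect
$$
|a_1|^2\mapsto|a_1|^2+\tau,\qquad a_1a_{-1}\mapsto a_1a_{-1}+\tau e^{2i\theta},
\eqno(18)
$$
and any $\tau\geqslant0$ can be obtained. In particular, $0$-prolongation
preserves $H$.

Suppose that $K$ has connected complement and $|\theta|<\pi/2$. Then
$K'\setminus K$ lies on the preimages of two rays. These are analytic curves
on which $\Re w$ is unbounded, so they meet each vertical line in a null set.
It follows that $(K')^*$ is the union of $K^*$ and a real segment. This is a
$0$-prolongation of $K^*$, since the map $g_0$ of $K^*$ commutes with complex
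conjugation. Thus \textit{such a prolongation does not change $H^*$.}

\medskip\textit{Proof of Theorem} 1. Lemma 4 and (8) show that
$$
P(E,(-\sin\theta,\cos\theta))=2\pi(|a_1|^2-\Re e^{-2i\theta}a_1a_{-1}),\qquad
P(E^*,e_2)=2\pi H^* .
$$
Hence (5) becomes
$$
|a_1|^2-\Re e^{-2i\theta}a_1a_{-1}\geqslant H^*\cos^2\theta,\eqno(19)
$$
that is, $\Re e^{-2i\theta}(a_1a_{-1}+H^*/2)\leqslant|a_1|^2-H^*/2$.
Maximizing over $\theta$ gives (3), and squaring (3) gives (4). Conversely,
(4) implies $H^*\leqslant2|a_1|^2$, so the squaring can be reversed.

Equality in (3) is immediate in cases (a) and (b). For the segment $[-ih,ih]$
we have $f(z)=\frac h2(z-1/z)$. The rays continuing its slit of inclination
$\theta$ correspond to $z=\pm e^{t+i\theta}$, that is, to
$w=\pm h\sinh(t+i\theta)$, $t>0$. So the continua in (c) are the
$\theta$-prolongations of this segment. They have $H^*=h^2/2$, and by (18)
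both sides of (3) equal $\tau$.

Conversely, suppose that equality holds in (3) and that $E$ is not a segment.
Then (19) is an equality for some $\theta\in(-\pi/2,\pi/2]$. Its left-hand
side is positive, so $H^*>0$ and $|\theta|<\pi/2$. Put
$v=u_\theta/\cos\theta$ and $v_j=u^j/\cos\theta$, with $u^j$ as in Lemma 4.
Let $g^*$ and $u^*$ be the functions $g_0$ and $u_0$ of $E^*$. By symmetry,
$u^*$ is odd in $y$, and $\psi=y-u^*$ vanishes exactly on $E^*\cup\R$. Outside
$E^*$ we have $\psi=\Im g^*$. Our assumption says that
$$
\int|\nabla v|^2=2\pi H^*=\int|\nabla u^*|^2.\eqno(20)
$$

\textit{Step} 1: \textit{after a vertical translation of $E$, we have $v=u^*$
in a half-plane.} By the proof of Theorem 3, $Sv_j$ is a limit in $W^{1,2}$ of
functions of $\mathcal A_0(E^*)$. So (17) for $E^*$ applies to it, and
$$
\int|\nabla(Sv_j-u^*)|^2=\int|\nabla Sv_j|^2-2\pi H^*
\leqslant\int|\nabla v_j|^2-2\pi H^*\to0 .
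$$
Pass to a subsequence such that, for almost every $x$,
$$
\partial_ySv_j(x,\cdot)\to\partial_yu^*(x,\cdot),\qquad
\partial_yv_j(x,\cdot)\to\partial_yv(x,\cdot)\quad\text{in }L^2(\R).
$$
By oddness, $Sv_j(x,\cdot)\to u^*(x,\cdot)$ locally uniformly for almost every
$x$. Hence $u^*(x,y)/y$ is non-increasing in $y>0$, and by continuity this
holds for all $x$. From (16) we get
$\int|\partial_xu^*|^2\leqslant\int|\partial_xv|^2$, and also
$\|\partial_yu^*(x,\cdot)\|\leqslant\|\partial_yv(x,\cdot)\|$ for almost every
$x$. By (20), the latter is an equality for almost every $x$.

Fix a large $x_1$ outside these exceptional null sets. Then
$v(x_1,\cdot)\in W^{2,2}(\R)$, the function $u^*(x_1,\cdot)$ is analytic, and
$v_j(x_1,\cdot)\to v(x_1,\cdot)$ in $L^2$. Moreover,
$|\partial_yv_j(x_1,\cdot)|<1$, so that $Sv_j(x_1,\cdot)=T(v_j(x_1,\cdot))$.
In the limit, $T(v(x_1,\cdot))=u^*(x_1,\cdot)$. Lemma 2 gives
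$v(x_1,y)=u^*(x_1,y-b)$, and by translating $E$ we make $b=0$. The functions
$v$ and $u^*$ are harmonic for $x\geqslant x_1$ and vanish at infinity, so
they coincide there.

\textit{Step} 2: \textit{the shape of $E$.} Let $\Omega$ be the exterior of
$E\cup E^*$. By Step 1 and analytic continuation, $v=u^*$ on
$\overline\Omega$. On $E$ we have $v=y-\gamma(x)$, where
$\gamma(x)=x\tan\theta+d$ for some constant $d$. Therefore
$$
E\cap\overline\Omega\subset Z:=\{x+iy:\psi(x,y)=\gamma(x)\}.\eqno(21)
$$
The quotient $\psi/y$ is non-negative and non-decreasing in $|y|$. Hence
$\psi$ is strictly increasing on $l(x)\setminus E^*$ for each $x$. So
$x+iy\mapsto x+i\psi$ is a continuous bijection of $\C\setminus E^*$ onto
$\C\setminus(E^*\cap\R)$, and it is a homeomorphism by invariance of domain.
It moves points by a bounded distance and takes $\C\setminus(E^*\cup Z)$ onto
the complement of the union of a segment (or a point) and a line.
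Consequently, all components of $\C\setminus(E^*\cup Z)$ are unbounded. Each
of them meets $\Omega$ and, by (21), does not meet $\partial\Omega$. Thus
$$
\C\setminus(E^*\cup Z)\subset\Omega,\qquad E\subset E^*\cup Z.\eqno(22)
$$

Suppose that $2h=\mu(E\cap l(x))>0$; such $x$ exist because $H^*>0$. The set
$Z\setminus E^*$ has at most one point on $l(x)$. By (22), the closed set
$E\cap l(x)$ has full measure in $E^*\cap l(x)$, and hence contains it. Again
by (22), the point $x+ih$ lies in $\overline\Omega$. So (21) gives
$\gamma(x)=\psi(x,h)=0$.

If $\theta=0$, it follows that $\gamma\equiv0$ and $E\subset E^*\cup\R$. The
sets $E$ and $E^*$ have the same projection on the real axis, and $E$ contains
all non-degenerate vertical sections of $E^*$. So $E=E^*$, which is case (a).

If $\theta\ne0$, then $\gamma$ has a single zero, which we translate to $0$.
Then $E^*$ is the union of $[-ih,ih]$ and a real segment,
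$[-ih,ih]\subset E$, and $g^*(w)=\sqrt{w^2+h^2}$. For $t>0$ the function $g^*$
takes $\pm h\sinh(t+i\theta)$ to $\pm h\cosh(t+i\theta)$, so
$\psi=x\tan\theta$ at these points. As $Z$ has only one point on each line
$l(x)$ with $x\neq0$,
$$
Z=[-ih,ih]\cup\{\pm h\sinh(t+i\theta):t\geqslant0\}.
$$
By (22), $\Omega$ is dense in $\C$, and then $E\subset Z$ by (21). This is
case (c), and the theorem is proved.

\medskip\textit{Proof of Theorem} 2. Let $\kappa$ lie between $0$ and the
right-hand side of (4), and put
$$
A=|a_1|^2-\kappa/2,\qquad B=a_1a_{-1}+\kappa/2 .
$$
Then $|B|\leqslant A$ by the equivalence of (3) and (4), and $A+\Re B>0$. So
$B/A$ is a point of the closed unit disc other than $-1$. It is a convex
combination of two points of the unit circle other than $-1$. Thus
$$
A=\tau_1+\tau_2,\qquad B=\tau_1e^{2i\theta_1}+\tau_2e^{2i\theta_2},\qquad
\tau_k\geqslant0,\quad|\theta_k|<\pi/2 .
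$$
Start with a vertical segment of length $\sqrt{8\kappa}$, or a point if
$\kappa=0$. Its values of $|a_1|^2$, $a_1a_{-1}$ and $H^*$ are $\kappa/2$,
$-\kappa/2$ and $\kappa$. Apply a $\theta_1$-prolongation with $\tau=\tau_1$,
and then a $\theta_2$-prolongation with $\tau=\tau_2$. By (18), the resulting
continuum has the prescribed values of $|a_1|$ and $a_1a_{-1}$, and still
$H^*=\kappa$. A rotation of $z$ and a translation of $w$ adjust $\arg a_1$ and
$a_0$.

\medskip\textit{Proof of Theorem} 4. The horizontal slit of $E$ has ends
$a_0\pm2|a_1|$. Extend it to the left by a length $L$, and let $E_L$ be the
corresponding $0$-prolongation. Its logarithmic capacity is $|a_1|+L/4$. It
contains a point with abscissa
$$
x_L=\Re a_0-2|a_1|-L+o(1),\qquad L\to\infty .
$$
So $E_L^*$ contains $E^*$ together with the real segment joining $E^*$ to
$x_L$. This union is a $0$-prolongation of $E^*$, with the real slit
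$[x_L+o(1),\,a_0^*+2|a_1^*|]$. By (1) and the monotonicity of capacity,
$$
4|a_1|+L\geqslant a_0^*+2|a_1^*|-x_L+o(1).
$$
In the limit, $a_0^*-\Re a_0\leqslant2(|a_1|-|a_1^*|)$. Reflection in the
imaginary axis gives the same bound for $\Re a_0-a_0^*$.

For sharpness let $E$ be the segment with ends $\pm2e^{i\pi/4}$, so that
$f(z)=z+i/z$. The arc added in forming $E_L$ is the image under $f$ of part of
the ray $z<-1$. So $E_L$ has the slit $[-2-L,2]$, while
$E_L^*=[-2-L+o(1),\sqrt2]$. For these continua
$\Re a_0-a_0^*\to(2-\sqrt2)/2$ and $|a_1|-|a_1^*|\to(2-\sqrt2)/4$.

\medskip\textit{Proof of Corollary} 1. A rotation and a translation reduce the
assertion to the case $w_0=0$, $\varphi=\pi/2$, with $a_{-1}$ replaced by
$-e^{-2i\varphi}a_{-1}$. Put $E=\C\setminus f(D)$ and $h=m/2\geqslant\rho$. As
in [2], we compare $E^*$ with its subset
$K=\{|w|\leqslant\rho\}\cup[-ih,ih]$. For $K$ we have
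$$
g_0(w)=\sqrt{(w+\rho^2/w)^2+(h-\rho^2/h)^2},
$$
so $H(K)=(h^2+\rho^4/h^2)/2=\kappa$. Since $P$ is monotone under inclusion,
$H^*\geqslant\kappa$. By (3) and the triangle inequality,
$|a_{-1}+\kappa/2|\leqslant1-\kappa/2$, which is (6). Squaring and using
$\kappa\geqslant m^2/8$, we obtain (7).

Finally, take the continuum constructed in the proof of Theorem 2 for $a_1=1$
and the largest value $H^*=(1-|a_{-1}|^2)/(1+\Re a_{-1})$. It contains a
vertical segment of length $\sqrt{8H^*}$, and so gives equality in (7).

\medskip\textit{Proof of Corollary} 2. Let $|\theta|<\pi/2$. Apply Theorem 3
to $u^j/\cos\theta$, and Lemma 4 to both $E$ and $E^\#$. This gives
$$
\Re e^{-2i\theta}c_\theta\geqslant H(E^\#)\cos^2\theta .
$$
The two sides are the support functions, in the direction $e^{2i\theta}$, of
$\Delta(E)$ and of the disc with diameter $[0,H(E^\#)]$. By continuity the
inequality holds in every direction, and the inclusion follows.

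If $E$ consists of vertical segments centred on the real axis, then $E^\#=E$
and $g_{\pi/2}(w)=w$. So the leftmost point of $\Delta(E)$ is $0$, and its
rightmost point has real part $H(E^\#)$. Hence the two discs coincide. The
last assertion follows because $E^\#$ does not change when the slits slide
along their lines.

\begin{center}\textbf{Bibliography}\end{center}

\begin{enumerate}
\item G. P\'olya and G. Szeg\H{o}, \textit{Isoperimetric inequalities in
mathematical physics}, Princeton Univ. Press, Princeton, NJ 1951.
\item V. N. Dubinin, ``Steiner symmetrization and the initial coefficients of
univalent functions'', \textit{Izv. Ross. Akad. Nauk Ser. Mat.}
\textbf{74}:4 (2010), 75--82; English version, arXiv:1202.2633.
\item P. R. Garabedian and D. C. Spencer, ``Extremal methods in cavitational
flow'', \textit{J. Rational Mech. Anal.} \textbf{1} (1952), 359--409.
\item L. E. Payne and A. Weinstein, ``Capacity, virtual mass, and generalized
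symmetrization'', \textit{Pacific J. Math.} \textbf{2}:4 (1952), 633--641.
\item V. N. Dubinin, ``Lower bounds for the half-plane capacity of compact
sets and symmetrization'', \textit{Sb. Math.} \textbf{201}:11 (2010),
1635--1646.
\item V. N. Dubinin and M. Vuorinen, ``Ahlfors--Beurling conformal invariant
and relative capacity of compact sets'', arXiv:1112.4245.
\item M. Schiffer and G. Szeg\H{o}, ``Virtual mass and polarization'',
\textit{Trans. Amer. Math. Soc.} \textbf{67} (1949), 130--205.
\item G. M. Goluzin, \textit{Geometric theory of functions of a complex
variable}, Amer. Math. Soc., Providence, RI 1969.
\item E. Hopf, ``The partial differential equation $u_t+uu_x=\mu u_{xx}$'',
\textit{Comm. Pure Appl. Math.} \textbf{3} (1950), 201--230.
\item Y. Brenier and E. Grenier, ``Sticky particles and scalar conservation
laws'', \textit{SIAM J. Numer. Anal.} \textbf{35}:6 (1998), 2317--2328.
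\item F. Riesz and B. Sz.-Nagy, \textit{Functional analysis}, Ungar, New York
1955.
\item B. Kawohl, \textit{Rearrangements and convexity of level sets in PDE},
Lecture Notes in Math., vol. 1150, Springer, Berlin 1985.
\end{enumerate}

\end{document}
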